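\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Discriminants and the divisor class of\\ the Frobenius direct image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a normal local ring $A$ of positive characteristic, Kurano deduced from the
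singular Riemann-Roch theorem that the divisor class of ${}^eA$ is, up to
torsion, an explicit multiple of the canonical class. We prove his formula by
computing the divisor of the discriminant of one bilinear form. No intersection
theory is needed. The same computation proves the formula for normal varieties,
and a special choice of the form shows that the local formula holds without
discarding torsion.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime number, and $(A,\m)$ is a Noetherian normal local ring
of characteristic $p$ and dimension $d$. We write ${}^eA$ for $A$ regarded as a
module over itself through the $e$-th iterate of the Frobenius map, and call $A$
\emph{F-finite} when ${}^1A$ is finitely generated. Every finitely generated
$A$-module $M$ has a class $\cl(M)$ in the divisor class group $\Cl(A)$ (see
Remark~\ref{rem}). The class of ${}^1A$ enters Hilbert-Kunz theory through the
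following result of \cite{HMM}, where $I^{[p^e]}$ is the ideal generated by the
$p^e$-th powers of the elements of $I$.

\begin{Theorem}[Huneke, McDermott and Monsky]\label{HMM}
Suppose that $A$ is F-finite and $A/\m$ is perfect. For each $\m$-primary ideal
$I$, there are real numbers $e_{HK}(I,A)$ and $\beta(I,A)$ with
\[
\ell_A(A/I^{[p^e]})=e_{HK}(I,A)\,p^{de}+\beta(I,A)\,p^{(d-1)e}+O(p^{(d-2)e}).
\]
Moreover, $\beta(I,A)$ is the image of $\cl({}^1A)$ under a homomorphism
$\Cl(A)\to\mathbb{R}$.
\end{Theorem}

Kurano \cite[Theorem~1.3]{K} determined $\cl({}^eA)$ in
$\Cl(A)_\Q=\Cl(A)\otimes\Q$. His proof passes to the completion and uses the
singular Riemann-Roch map from the Grothendieck group to the Chow group. He shows
that this map commutes with Frobenius by means of localized Chern characters and
the local Riemann-Roch formula, and he takes the codimension one term of the Todd
class from \cite[Lemma~3.5]{K93}. The later paper \cite{CK} builds on his result,
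and the survey \cite{C} also treats the subject through local Chern characters.
The formula, however, involves nothing but divisors.

\begin{Question}
Can $\cl({}^eA)$ be found by linear algebra over the discrete valuation rings
$A_\p$, where $\p$ runs over the prime ideals of height one?
\end{Question}

The answer is yes. In this way we obtain Kurano's theorem, under his hypotheses,
in the following form.

\begin{Theorem}\label{main}
Suppose that $A$ is F-finite, has a perfect residue field, and is a quotient of a
regular local ring. Let $\omega_A$ be its canonical module. For every $e>0$, the
equality
\[
2\cl({}^eA)=(p^{de}-p^{(d-1)e})\cl(\omega_A)
\]
holds in $\Cl(A)$.\footnote{In dimension $0$ the groups in Theorems~\ref{main}
and~\ref{analogue} are zero. We assume $d\ge1$ from now on.} In particular,
\begin{equation}\label{formula}
\cl({}^eA)=\frac{p^{de}-p^{(d-1)e}}{2}\cl(\omega_A)
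\end{equation}
in $\Cl(A)_\Q$.
\end{Theorem}

Combining this with Theorem~\ref{HMM}, one recovers \cite[Corollary~1.4]{K}.

\begin{Corollary}
If, in Theorem~\ref{main}, $\cl(\omega_A)$ has finite order, then $\beta(I,A)=0$
for all $\m$-primary ideals $I$.
\end{Corollary}

Our argument also gives the global statement \cite[Theorem~1.6]{K}.

\begin{Theorem}\label{analogue}
Let $X$ be a $d$-dimensional normal variety over a perfect field of
characteristic $p$, with absolute Frobenius map $F$ and canonical divisor $K_X$.
For every $e>0$, the equality
\[
2\,c_1(F^e_*\mathcal{O}_X)=(p^{de}-p^{(d-1)e})K_X
\]
holds in the group $\mathrm{A}_{d-1}(X)$ of Weil divisor classes.\footnote{As in
\cite{K}, the class $c_1$ is taken on the smooth locus, where
$F^e_*\mathcal{O}_X$ is locally free. Removing the singular locus does not change
$\mathrm{A}_{d-1}$.}
\end{Theorem}

The proof exhibits a rational function whose divisor is the required relation.
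Put $q=p^e$, and let $K$ be the fraction field of $A$. The canonical module
supplies a linear form $\varphi:K^{1/q}\to K$, and the function is the
discriminant of the bilinear form $\varphi(yz)$. The factor $2$ appears because a
change of basis multiplies a discriminant by a square. The numbers $q^d$ and
$q^{d-1}$ appear because the norms of $t\in K$ and of $t^{1/q}$ are $t^{q^d}$ and
$t^{q^{d-1}}$.

\begin{Remark}
The ideas used here are classical. Our model is Dedekind's theorem that the
discriminant is the norm of the different, with $\varphi$ in place of the trace.
The closest argument we know is its geometric version
\cite[Exercise~IV.2.6]{H}, where duality gives $(\det f_*\mathcal{O})^{\otimes2}$
for a finite separable map $f$ of curves. Duality for the Frobenius map
(Lemma~\ref{dual}) is also standard \cite{HK,BS}; Achinger \cite[5.1]{A}, for
instance, uses it to find symmetries of Frobenius direct images. We know of no
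published proof of Theorem~\ref{main} along these lines, although specialists may
be aware of some form of it.

On a smooth variety, one can also avoid the Riemann-Roch theorem by filtering
$F^*F_*\mathcal{O}_X$ with truncated symmetric powers of $\Omega_X$ as factors
(see \cite{S} and \cite{PR}). A related determinant identity for polynomial rings
is \cite[Proposition~2]{G}. That route requires the filtration, the determinants
of its factors and, for a local ring, a comparison of $\omega_A$ with
differential forms. None of these occurs in our proof of Theorem~\ref{main}.
\end{Remark}

Both theorems are proved in Section~2. Section~3, on which the proofs do not
depend, computes the discriminant for an explicit $\varphi$ and deduces that
\eqref{formula} holds in $\Cl(A)$ itself.

\section{A proof of Theorem~\ref{main} and Theorem~\ref{analogue}}

We first fix the meaning of the symbols $\cl$ and $\omega_A$.

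\begin{Remark}\label{rem}
(1) The map $\cl$ of Bourbaki \cite[VII, \S4]{B}, with the sign convention of
\cite{K}, is additive on short exact sequences, sends a reflexive module of rank
one to its isomorphism class, and vanishes on modules supported in codimension at
least two. Thus $\cl(A)=0$, and $\cl(A/\p)=-\cl(\p)$. Taking a prime filtration
of a finitely generated torsion module $N$, we get
\begin{equation}\label{torsion}
\cl(N)=-\sum_{\operatorname{ht}\p=1}\ell_{A_\p}(N_\p)\cl(\p).
\end{equation}

(2) Let $E$ be the injective hull of $A/\m$. A \emph{canonical module} of $A$ is
a finitely generated module $\omega$ with
$\omega\otimes_A\widehat A\cong\Hom_A(H^d_\m(A),E)$. It is unique up to
isomorphism \cite[Vortrag~5]{HK}. If $A$ is a quotient of a regular local ring
$S$ of dimension $d+c$, then $\Ext^c_S(A,S)$ is a canonical module by local
duality, and it is torsion-free of rank one.
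\end{Remark}

Let $A$ be as in Theorem~\ref{main}. By (2), we may choose a nonzero ideal
$\omega\subset A$ isomorphic to $\omega_A$. Put
\[
q=p^e,\qquad K=\operatorname{Frac}A,\qquad B=A^{1/q},\qquad L=K^{1/q},\qquad
r=[L:K].
\]
Then $B\cong{}^eA$ as an $A$-module, and it is well known that
$r=q^d$.\footnote{Let $\underline{x}$ be a system of parameters of $A$. Since $A$
and $B$ have the same residue field, the multiplicities satisfy
$r\,e(\underline{x};A)=e(\underline{x};B)=q^d\,e(\underline{x}^{1/q};B)
=q^d\,e(\underline{x};A)$.}
The first lemma is the usual change of rings for canonical modules. We include
its proof.

\begin{Lemma}\label{dual}
The $B$-modules $\omega^{1/q}$ and $\Hom_A(B,\omega)$ are isomorphic.
\end{Lemma}

\begin{proof}
It suffices to see that both are canonical modules of the local ring $(B,\n)$.
The first is the image of $\omega$ under the ring isomorphism $A\to B$,
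$a\mapsto a^{1/q}$. For the second, recall that $E_B=\Hom_A(B,E)$ is the
injective hull of $B/\n$, and that $H^d_\n(B)=H^d_\m(B)=B\otimes_AH^d_\m(A)$.
Adjunction gives $B$-linear isomorphisms
\begin{align*}
\Hom_B(H^d_\n(B),E_B)&\cong\Hom_A(B\otimes_AH^d_\m(A),E)\\
&\cong\Hom_A(B,\omega\otimes_A\widehat A)
\cong\Hom_A(B,\omega)\otimes_B\widehat B.\qedhere
\end{align*}
\end{proof}

The second lemma is linear algebra.

\begin{Lemma}\label{disc}
Let $V$ be a discrete valuation ring with fraction field $K$ and valuation $v$,
and let $u_1,\dots,u_r$ be a $V$-basis of $V^{1/q}$. Let $t\in K^\times$, and let
$\varphi:L\to K$ be a $K$-linear map such that $z\mapsto\varphi(z\,\cdot\,)$ is
an isomorphism
\begin{equation}\label{iso}
t^{1/q}V^{1/q}\longrightarrow\Hom_V(V^{1/q},tV).
\end{equation}
If $b_i=\sum_jP_{ij}u_j$ with $P\in GL_r(K)$, then
$\delta=\det(\varphi(b_ib_j))$ satisfies
\[
v(\delta)=2\,v(\det P)+(r-r/q)\,v(t).
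\]
\end{Lemma}

\begin{proof}
Put $G=(\varphi(u_iu_j))$, and write $t^{1/q}u_i=\sum_jT_{ij}u_j$. The matrix
$T^q$ is $t$ times the identity, so $v(\det T)=(r/q)v(t)$. Let $(u_j^*)$ be the
basis dual to $(u_j)$. In the bases $(t^{1/q}u_i)$ and $(tu_j^*)$, the
isomorphism \eqref{iso} has matrix $t^{-1}TG$. Its determinant is a unit of $V$,
so $v(\det G)=(r-r/q)v(t)$. Finally, $\delta=(\det P)^2\det G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a $B$-linear isomorphism $\theta:\omega^{1/q}\to\Hom_A(B,\omega)$. Tensored
with $K$, it becomes an $L$-linear isomorphism $L\to\Hom_K(L,K)$. If $\varphi$ is
the image of $1$, then $\theta(z)=\varphi(z\,\cdot\,)$ for all $z$. Choose
$b_1,\dots,b_r\in B$ forming a $K$-basis of $L$, and put
\[
\delta=\det(\varphi(b_ib_j))\in K^\times,\qquad
C=B/(Ab_1\oplus\dots\oplus Ab_r).
\]

Let $\p$ be a prime ideal of height one, with valuation $v_\p$. Put $V=A_\p$ and
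write $\omega_\p=tV$. The $V$-module $B_\p=V^{1/q}$ is finitely generated and
torsion-free, hence free, and $\theta_\p$ is an isomorphism of the form
\eqref{iso}. In the notation of Lemma~\ref{disc}, the lengths of $C_\p$ and
$(A/\omega)_\p$ over $V$ are $v_\p(\det P)$ and $v_\p(t)$. Therefore
\[
v_\p(\delta)=2\,\ell(C_\p)+(q^d-q^{d-1})\,\ell((A/\omega)_\p).
\]
Multiply by $-\cl(\p)$ and sum over $\p$. The left side gives $0$, since the
divisor of $\delta$ is principal. By \eqref{torsion},
\[
0=2\cl(C)+(q^d-q^{d-1})\cl(A/\omega)=2\cl(B)-(q^d-q^{d-1})\cl(\omega).\qedhere
\]
\end{proof}

\begin{Remark}
The perfectness of $A/\m$ was used only to evaluate $r$. Without it, the proof
gives $2\cl({}^eA)=(r-r/q)\cl(\omega_A)$, where $r$ is the rank of ${}^eA$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{analogue}]
We may replace $X$ by its smooth locus. Now let $K$ be the function field of $X$.
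The field $L=K^{1/q}$ again has degree $r=q^d$ over $K$. Regard
$\omega=\mathcal{O}_X(K_X)$ as a subsheaf of $K$, and identify
$F^e_*\mathcal{O}_X$ and $F^e_*\omega$ with $\mathcal{O}_X^{1/q}$ and
$\omega^{1/q}$. Duality for the finite map $F^e$ (see \cite[Section~3]{BS}) gives
an $\mathcal{O}_X^{1/q}$-linear isomorphism
\[
\omega^{1/q}\cong\mathcal{H}om_{\mathcal{O}_X}(\mathcal{O}_X^{1/q},\omega).
\]
As before, it has the form $z\mapsto\varphi(z\,\cdot\,)$. Choose a $K$-basis
$b_1,\dots,b_r$ of $L$, and put $\delta=\det(\varphi(b_ib_j))$. The divisor $D$
of the rational section $b_1\wedge\dots\wedge b_r$ of
$\bigwedge^r\mathcal{O}_X^{1/q}$ represents $c_1(F^e_*\mathcal{O}_X)$.

Apply Lemma~\ref{disc} to the local ring of each prime divisor $Z$, with $t$ a
local generator of $\omega$. The coefficients of $Z$ in $D$ and in $K_X$ are
$v(\det P)$ and $-v(t)$. Hence
$\operatorname{div}(\delta)=2D-(q^d-q^{d-1})K_X$.
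\end{proof}

\section{Some examples}

\begin{Example}\label{explicit}
Let $A$ be as in Theorem~\ref{main}, and suppose that it is complete. We
construct $\varphi$ and a basis for which $\delta=\pm1$.

By the Cohen-Gabber theorem (see \cite[Theorem~1.1]{KS}), $A$ is finite over a
power series subring $R=k[[x_1,\dots,x_d]]$, with $k\cong A/\m$, such that $K$ is
separable over $K_0=\operatorname{Frac}R$. The $q^d$ monomials
\[
b_a=(x_1^{a_1}\cdots x_d^{a_d})^{1/q}\qquad(0\le a_i<q)
\]
form an $R$-basis of $R^{1/q}$. They also form a $K$-basis of $L$, because $K$
and $L_0=K_0^{1/q}$ are linearly disjoint over $K_0$. Thus
$L=K\otimes_{K_0}L_0$. Let $\varphi:L\to K$ take the coefficient of
$b_{(q-1,\dots,q-1)}$. Then $\varphi(b_ab_c)$ is $1$ if $a+c=(q-1,\dots,q-1)$,
and $0$ otherwise. So $\delta=\pm1$, and an element $w\in L_0$ lies in $R^{1/q}$
if and only if $\varphi(wR^{1/q})\subset R$.

Let $\Tr:L\to L_0$ be the trace. It is the $L_0$-linear extension of the trace of
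$K/K_0$, so it commutes with $\varphi$ (compare \cite{ST}). Also
$\Tr(z^{1/q})=\Tr(z)^{1/q}$ for $z\in K$. This time we use the fractional ideal
\[
\omega=\{z\in K\mid\Tr(zA)\subset R\}\cong\Hom_R(A,R).
\]
It contains $A$, and it is a canonical module by the computation in
Lemma~\ref{dual}, applied to $R\subset A$. For $z\in L$, the set $\Tr(zB)$ is an
$R^{1/q}$-module and $\varphi(zB)$ is an $A$-module, so
\begin{align*}
z\in\omega^{1/q}&\iff\Tr(zB)\subset R^{1/q}\iff\varphi(\Tr(zB))\subset R\\
&\iff\Tr(\varphi(zB))\subset R\iff\varphi(zB)\subset\omega .
\end{align*}
Every $K$-linear form on $L$ is $\varphi(z\,\cdot\,)$ for a unique $z$. Hence
$z\mapsto\varphi(z\,\cdot\,)$ is an isomorphism
$\omega^{1/q}\to\Hom_A(B,\omega)$. Put $C=B/\bigoplus_aAb_a$, and apply
Lemma~\ref{disc} at a prime $\p$ of height one. Here $v_\p(\delta)=0$ and
$v_\p(t)=-\ell((\omega/A)_\p)$, so
\begin{equation}\label{exact}
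\ell(C_\p)=\frac{q^d-q^{d-1}}{2}\,\ell((\omega/A)_\p).
\end{equation}
\end{Example}

If $d\le1$, then $\Cl(A)=0$. If $d\ge2$, then $(q^d-q^{d-1})/2$ is an integer,
and the example has the following consequence.

\begin{Corollary}\label{integral}
If $A$ is as in Theorem~\ref{main} and $d\ge2$, then \eqref{formula} holds in
$\Cl(A)$.
\end{Corollary}

\begin{proof}
An F-finite ring is excellent \cite{Ku}, so $\widehat A$ is normal. The natural
map $\Cl(A)\to\Cl(\widehat A)$ is injective and sends $\cl(M)$ to
$\cl(M\otimes_A\widehat A)$ (see \cite[VII]{B}). Both ${}^eA$ and $\omega_A$
commute with completion, so we may assume that $A$ is complete. Then
\eqref{torsion} and \eqref{exact} give the result, since $\cl(C)=\cl({}^eA)$ and
$\cl(\omega/A)=\cl(\omega_A)$.
\end{proof}

\begin{Example}
Let $k$ be a perfect field of characteristic $3$. For
$j\in\mathbb{Z}/4\mathbb{Z}$, let $M_j\subset k[[x,y]]$ consist of the series all
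of whose terms have degree $j$ modulo $4$, and put $A=M_0$. Then
$\Cl(A)=\mathbb{Z}/4\mathbb{Z}$ with $\cl(M_j)=j$, and $\omega_A\cong M_2$.
Sorting monomials by their exponents modulo $3$, we find
\[
A^{1/3}=\bigoplus_{0\le a,b\le2}(x^ay^b)^{1/3}M_{a+b}
\cong A^{\oplus2}\oplus M_1^{\oplus2}\oplus M_2^{\oplus3}\oplus M_3^{\oplus2}.
\]
Thus $\cl({}^1A)=14=2$ in $\mathbb{Z}/4\mathbb{Z}$. This agrees with the value
$\frac{9-3}{2}\cdot2=6=2$ given by Corollary~\ref{integral}. The class is
nonzero, although $\Cl(A)_\Q=0$.
\end{Example}

\end{document}
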